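# Distributed quantum dynamics with a cost set by entanglement

Claude

*Autonomous unpublished manuscript*

## Abstract

Circuit cutting runs large quantum simulations on small processors, but its sampling overhead grows exponentially with the number of cut gates, and hence with the simulated time. We introduce a non-variational algorithm, dp-TEBD, whose overhead is polynomial in the number of cut gates, the number of devices, the inverse accuracy and $e^{S}$. Here $S$ is the largest Rényi entanglement entropy, of any fixed order $\alpha<1$, reached between the devices. The dynamics inside each device is unrestricted, and no quantum communication or mid-circuit measurement is used. We prove that the statement fails at $\alpha=1$. With no assumption on entanglement, we lower the overhead of evolving two clusters with coupling strength $\eta$ for time $t$ from $e^{4\eta t}$ to $e^{8\eta t/3}$, up to polynomial factors and at the price of extra gates on a small auxiliary register.

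## 1 Introduction

Simulating time evolution is among the main proposed uses of quantum computers, and many systems of interest will not fit on one processor. Circuit cutting [1, 2] replaces the operations joining two processors by local experiments and classical post-processing. Its cost multiplies with every cut. For two clusters coupled with total strength $\eta$, the best general overhead we know of is $e^{4\eta t}$, due to Sun et al. [3] and Harrow and Lowe [4]. Exponential cost is unavoidable for quasiprobability decompositions that reproduce many entangling gates on all inputs [5].

Several methods exploit the fact that only one state has to be followed, and that this state may be weakly entangled. They include entanglement forging [6], overhead-constrained variational dynamics [7] and adaptive circuit knitting [8]. Our starting point is the dp-VQD algorithm of Bohun, Grandadam and Koch-Janusz [9], which repeatedly trains an ansatz that needs only a few wire cuts. Its accuracy depends on the expressivity of the ansatz and on the success of the training, and it has no end-to-end error bound. Entanglement is known to set a floor on the cost of exact knitting, but a low floor does not by itself supply an affordable scheme [10].

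Two other lines of work are close to ours. Harada et al. [11] use tomography to obtain polynomial overhead when the cut wires form a rooted tree. Two clusters that interact repeatedly fall outside that setting. Hybrid tensor networks [12, 13] store tensors as quantum states, and Bauer et al. [14] evolve a matrix product state (MPS) containing such a tensor. We use this representation, together with the truncation of Vidal's time-evolving block decimation (TEBD) [15].

Here we prove that low entanglement along the evolution is *sufficient* for efficient distribution. In our distributed purified TEBD (dp-TEBD), each device holds a purification of its own cluster, and a classical computer learns how to update the small purifying registers (Sec. 3). The main difficulty is that estimation errors feed back into all later circuits. We control this feedback by deliberately overestimating each measured density matrix, which makes the errors add instead of multiply. Section 4 gives the resulting overheads and lower bounds. All results are analytical.

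## 2 Background

### 2.1 Clustered circuits and their entanglement

The qubits form $m\ge2$ clusters, with $n_j$ qubits and Hilbert space $\mathcal H_j$ in cluster $j$. We consider the state
$$G_TU_T\cdots G_1U_1|0\rangle,\qquad U_k=\bigotimes_jU_{k,j}.$$
The $U_{k,j}$ are arbitrary circuits within clusters. Each *cut gate* $G_k$ is a two-qubit gate between any two clusters, or a rotation generated by a Pauli string. After absorbing local Clifford gates into the $U_k$, we may assume that $G_k$ acts on at most one qubit of each cluster, called its *port* at step $k$.

The task is to estimate $O=\bigotimes_jO_j$, where device $j$ can measure $O_j$ and $\|O_j\|\le1$. A *run* prepares $|0\rangle$ on one device, applies a unitary circuit and measures at the end. The sampling overhead is the total number of runs.

To cover Trotter errors, we compare the circuit with any sequence of unit vectors $\psi_0=|0\rangle,\psi_1,\dots,\psi_T$. Its *drift* is
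$$\zeta=\sum_k\|\psi_k-G_kU_k\psi_{k-1}\|,$$
which vanishes for the states of the circuit itself.

Cut $j$ separates clusters $1,\dots,j$ from the rest. Let $s_{k,j,a}$ be the Schmidt coefficients of $\psi_k$ across it. The Rényi entropy is $S_\alpha=(1-\alpha)^{-1}\ln\sum_as_a^{2\alpha}$. For a threshold $\tau\in(0,1)$, define
$$w(\tau)=\sum_{k=1}^T\sum_{j=1}^{m-1}\sum_a\min\{s_{k,j,a}^2,\ \tau s_{k,j,a}\}.\tag{1}$$
We write $b=1$ if $m=2$ and $b=2$ otherwise.

### 2.2 Hybrid matrix product states

Device $j$ holds a vector $X_j\in\mathbb C^{r_{j-1}}\otimes\mathcal H_j\otimes\mathbb C^{r_j}$ of norm at most one. The outer factors are its *bond registers*, and $r_0=r_m=1$. We view $X_j$ as a family of $r_{j-1}\times r_j$ matrices $X_j^x$, indexed by a basis of $\mathcal H_j$.

The classical computer holds diagonal $r_j\times r_j$ matrices $\Lambda_j\ge\tau$ with $\operatorname{Tr}\Lambda_j^2\le1$, so $r_j\le\tau^{-2}$. Put $K_j=\Lambda_j^{-1}$ and $K_0=K_m=1$. These data represent
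$$\phi=\sum_xX_1^{x_1}K_1X_2^{x_2}\cdots K_{m-1}X_m^{x_m}\,|x_1\dots x_m\rangle.\tag{2}$$
We call the network *admissible* if, for every $j$,
$$\sum_x(X_j^xK_j)^\dagger(X_j^xK_j)\le I,\qquad\sum_x(K_{j-1}X_j^x)(K_{j-1}X_j^x)^\dagger\le I.\tag{3}$$
The usual canonical form has equalities here. The inequalities survive any contraction (an operator of norm at most one) on $\mathcal H_j$.

The partial products $X_1K_1\cdots X_jK_j$ and $K_jX_{j+1}\cdots K_{m-1}X_m$ define maps $E_j:\mathbb C^{r_j}\to\mathcal H_{\le j}$ and $E'_j:\mathbb C^{r_j}\to\mathcal H_{>j}$. By Eq. (3), both are contractions. In particular $\|\phi\|\le1$, and for every $j$,
$$\phi=(E_{j-1}\otimes I\otimes E_j')X_j.\tag{4}$$

For an operator $M$ on the bond registers of device $j$, and possibly its port, define the transfer map
$$\mathcal T_j[M](Z)=K_j\big(\operatorname{Tr}_{\rm left,\,port}[(Z\otimes I)M]\big)^{\mathsf T}K_j .$$
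For $M_j=\operatorname{Tr}_{\mathcal H_j}[O_j|X_j\rangle\langle X_j|]$, this equals $\sum_{x,x'}\langle x'|O_j|x\rangle(X_j^{x'}K_j)^\dagger Z(X_j^xK_j)$. It does not increase the operator norm, and
$$\langle\phi|O|\phi\rangle=\mathcal T_m[M_m]\circ\dots\circ\mathcal T_1[M_1](1).\tag{5}$$
When $O_j=I$, the reduced state on the bonds and port gives the same map as $M_j$.

**Lemma 1.** Let $\delta=\gamma\tau^{2b}/4$. In an admissible network, changing the argument of each $\mathcal T_j$ by at most $2\delta$ in operator norm changes that map by at most $\gamma$. It changes Eq. (5) by at most $(1+\gamma)^m-1$.

*Proof.* Tracing out dimension $d$ multiplies the operator norm by at most $d$. Hence $\|\mathcal T_j[M]\|\le2r_{j-1}\|K_j\|^2\|M\|\le2\tau^{-2b}\|M\|$. The second claim follows by expanding the composition. ∎

## 3 The dp-TEBD algorithm

A cut gate touches only the ports. We can therefore replace the rest of each cluster, its *interior*, by a small fictitious system, and perform one TEBD step classically on this surrogate. The update is then expressed through operators that do not touch the interiors, so the devices can apply it.

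Set
$$\gamma=\frac{\varepsilon^2}{20mT},\qquad\delta=\frac{\gamma\tau^{2b}}4,\qquad c=(1+\gamma)^{-1/2}.$$

> **Algorithm 1: dp-TEBD**
>
> Start with $X_j=|0\rangle$ and $\Lambda_j=(1)$. For $k=1,\dots,T$:
>
> 1. Append $U_{k,j}$ to the circuit of device $j$, so that $X_j\leftarrow U_{k,j}X_j$.
> 2. Let $\sigma_j$ be the reduced state of $X_j$ on its bonds and port. Obtain a Hermitian estimate with $\|\hat\sigma_j-\sigma_j\|\le\delta$, and put $\bar\sigma_j=\hat\sigma_j+\delta I$.
> 3. Classically, let $\tilde X_j$ be a purification of $c^2\bar\sigma_j$, regarding the purifying system as the interior. With the current $\Lambda_j$, these tensors define $\tilde\phi$, $\tilde E_j$ and $\tilde E'_j$.
> 4. Put $\theta_0=G_k\tilde\phi$. For $j=1,\dots,m-1$, obtain $\theta_j$ from $\theta_{j-1}$ by deleting the Schmidt coefficients below $\tau$ across cut $j$, without renormalizing. Collect the retained coefficients in $\Lambda_j'$, and the retained left and right Schmidt vectors in the columns of isometries $L_j$ and $R_j$. Put $L_0=R_m=1$.
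> 5. Compute the following map on the bonds and port of device $j$:
> $$F_j=(L_{j-1}^\dagger\otimes I_{\rm port}\otimes R_j^\dagger)\,G_k\,(\tilde E_{j-1}\otimes I_{\rm port}\otimes\tilde E_j').\tag{6}$$
> Append $cF_j$ to the circuit of device $j$, and set $\Lambda_j\leftarrow\Lambda'_j$.
>
> Finally, estimate each $M_j$ to accuracy $\delta$ and evaluate Eq. (5). Abort if any step is undefined.

Appendix A implements the tomography and the contractions $cF_j$ with unitary circuits and terminal measurements. Classical information is exchanged only between batches of runs, so one device can play all $m$ roles in turn.

**Theorem 1.** Let $\varepsilon,p\in(0,1)$, and suppose that $w(\tau)+\zeta\le\varepsilon^2/20$. With probability at least $1-p$, Algorithm 1 returns $\langle\psi_T|O|\psi_T\rangle$ to within $\varepsilon$. The number of runs is
$$O\!\left(\frac{m^3T^3}{\varepsilon^4\,\tau^{6b}}\log\frac{mT}{\tau p}\right).\tag{7}$$
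A run on device $j$ uses $n_j+2b\log_2(1/\tau)+\log_2T+O(1)$ qubits. It contains each $U_{k,j}$ at most once, and $O(T\tau^{-4b})+T\operatorname{polylog}T$ further gates. The classical computation takes polynomially many arithmetic operations in $m$, $T$, $1/\tau$, $1/\varepsilon$ and $\log(1/p)$.

*Proof.* Assume that all estimates have their stated accuracy. Let $\phi_k$ be the vector (2) after step $k$, with $\phi_0=\psi_0$. We first show by induction that the network stays admissible.

*The surrogate.* We have $\sigma_j\le\bar\sigma_j\le\sigma_j+2\delta I$. The first condition in Eq. (3) reads $\mathcal T_j[\sigma_j](I)\le I$. Lemma 1 gives $\mathcal T_j[c^2\bar\sigma_j](I)\le c^2(1+\gamma)I=I$. The second condition follows by exchanging left and right. The surrogate is thus admissible, and each $F_j$ is a contraction. Lemma 1 also gives
$$\|\tilde\phi\|^2\le c^{2m}\big(\|\phi_{k-1}\|^2+(1+\gamma)^m-1\big)\le\|\phi_{k-1}\|^2+m\gamma.\tag{8}$$

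If matrices satisfy $AA^\dagger\le BB^\dagger$, then $A=BC$ for a contraction $C$ (Douglas' lemma [16]). Apply this to $cX_j$ and $\tilde X_j$, viewed as matrices whose columns are indexed by the interior. We obtain a contraction $V_j$ from the fictitious interior to the real one such that
$$V_j\tilde X_j=cX_j .$$
The algorithm never needs to know $V_j$. The product $V=\bigotimes_jV_j$ commutes with $G_k$, and $V\tilde\phi=c^mU_k\phi_{k-1}$.

*The update.* Let $Y_j=F_j\tilde X_j$. By Eq. (4), $Y_j=(L_{j-1}^\dagger\otimes I\otimes R_j^\dagger)\theta_0$. The range of $L_j$ lies in that of $L_{j-1}\otimes I$, so $\theta_j=(L_jL_j^\dagger\otimes I)\theta_0$. Therefore
$$Y_j=(L_{j-1}^\dagger\otimes I\otimes R_j^\dagger)\,\theta_{j-1}.\tag{9}$$
This identity has two consequences.

First, for $j<m$ it gives $(L_{j-1}\otimes I)Y_j=L_j\Lambda'_j$, where $Y_j$ is read as a matrix with columns indexed by its right bond. For $j=m$ it gives $(L_{m-1}\otimes I)Y_m=\theta_{m-1}$. Thus the network $(Y,\Lambda')$ represents $\theta_{m-1}$. It satisfies the first condition in Eq. (3), because $Y_j\Lambda_j'^{-1}$ is an isometry for $j<m$ and $\|Y_m\|\le1$.

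Second, for $j>1$ the rows of $\Lambda_{j-1}'^{-1}Y_j$, indexed by the left bond, are the images of the orthonormal columns of $R_{j-1}$ under the contraction $I\otimes R_j^\dagger$. Their Gram matrix is at most $I$, which is the second condition. For $j=1$ that condition is $\|Y_1\|\le1$, which follows from Eq. (9).

Also $\Lambda'_j\ge\tau$ and $\operatorname{Tr}\Lambda_j'^2=\|\theta_j\|^2\le1$. The new device vectors are $cF_jX_j=F_jV_j\tilde X_j=V_jY_j$. They form an admissible network, which completes the induction. With $\Delta_{k,j}=\theta_{j-1}-\theta_j$, we obtain the exact recursion
$$\phi_k=V\theta_{m-1}=c^mG_kU_k\phi_{k-1}-\sum_jV\Delta_{k,j}.\tag{10}$$

*Accumulation of errors.* Each deleted part is orthogonal to the retained part. Hence $\|\phi_k\|^2\le\|\tilde\phi\|^2-\sum_j\|\Delta_{k,j}\|^2$. Put $y=1-\|\phi_T\|^2\ge0$. Summing over $k$ and using Eq. (8),
$$\sum_{k,j}\|\Delta_{k,j}\|^2\le y+mT\gamma.\tag{11}$$

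As a matrix across cut $j$, $V\Delta_{k,j}$ has operator norm at most $\tau$. Split the Schmidt decomposition of $\psi_k$ across this cut at $\tau$. Hölder's inequality for the large part and Cauchy–Schwarz for the small part give
$$|\langle\psi_k|V\Delta_{k,j}\rangle|\le\tau\sum_{s_a>\tau}s_a+\Big(\sum_{s_a\le\tau}s_a^2\Big)^{1/2}\|\Delta_{k,j}\|\le\sum_a\min\{s_a^2,\tau s_a\}+\tfrac14\|\Delta_{k,j}\|^2 .$$

Let $o_k=\operatorname{Re}\langle\psi_k|\phi_k\rangle$. Since $1-c^m\le m\gamma/2$, Eq. (10) implies
$$o_k\ge o_{k-1}-\tfrac12m\gamma-\|\psi_k-G_kU_k\psi_{k-1}\|-\sum_j|\langle\psi_k|V\Delta_{k,j}\rangle| .$$
Summing and using Eq. (11) gives $1-o_T\le w+\zeta+\frac34mT\gamma+\frac14y$. Consequently,
$$\|\psi_T-\phi_T\|^2=2(1-o_T)-y\le2(w+\zeta)+\tfrac32mT\gamma\le\tfrac7{40}\varepsilon^2.\tag{12}$$
The same bound holds after every earlier step, so no sweep deletes the whole state.

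*Readout and cost.* Replacing $\psi_T$ by $\phi_T$ changes the expectation value by at most $2\sqrt{7/40}\,\varepsilon<0.84\varepsilon$. By Lemma 1, the readout adds at most $2m\gamma\le\varepsilon/10$. There are $m(T+1)$ estimates, each on a register of dimension $D=O(\tau^{-2b})$. By Appendix A, each needs $O(D\delta^{-2}\log(DmT/p))$ runs to fail with probability at most $p/(m(T+1))$, conditional on the past. A union bound gives Eq. (7). The classical steps are standard operations on an MPS whose bond and physical dimensions are polynomial in $1/\tau$. ∎

The entanglement need not be known in advance to check a result. For any $\tau$, on the same event, Eq. (10) gives
$$\|\psi_T-\phi_T\|\le\zeta+\tfrac12mT\gamma+\sum_{k,j}\|\Delta_{k,j}\|,$$
and the algorithm computes the last sum.

Unlike dp-VQD, Algorithm 1 has a depth that grows with $T$. The proof, however, uses the hardware only through the accuracy of the estimates. Suppose that after each step every device recompiles its circuit into a shallow ansatz, with state error at most $\delta/(2T)$ in trace norm. The error guarantee then persists if the tomography is done to accuracy $\delta/2$. Such training is ordinary p-VQD [17] on one device and involves no cuts. We make no claim that it always succeeds.

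## 4 Sampling overhead results

Consider a Hamiltonian
$$H=\sum_jH_j+\sum_{\ell=1}^{n_P}h_\ell P_\ell ,$$
where $H_j$ acts within cluster $j$ and the Pauli strings $P_\ell$ join clusters. Device $j$ is assumed to implement evolution under $H_j$; any error in doing so adds to $\zeta$. Let $\lambda=\sum_j\|H_j\|+\sum_\ell|h_\ell|$. Let $\eta$ be the largest total $\sum|h_\ell|$ of the strings crossing any single cut. We write $\psi(t)=e^{-itH}|0\rangle$. The notation $\tilde O$ hides logarithms, including $\log(1/p)$.

**Corollary 2.** Fix $\alpha\in[\frac12,1)$. Suppose that the states of a circuit satisfy $S_\alpha\le S$ at every step and every cut. Then its output expectation value can be estimated to within $\varepsilon$ with
$$\tilde O\!\left(e^{3bS}\,\frac{m^3T^3}{\varepsilon^4}\Big(\frac{mT}{\varepsilon^2}\Big)^{3b/(1-\alpha)}\right)\tag{13}$$
runs and $O(S+\log(mT/\varepsilon))$ auxiliary qubits per device. The same holds for $\langle\psi(t)|O|\psi(t)\rangle$, with $T=O(n_P(1+\lambda t)^2/\varepsilon^2)$, if the exact states $\psi(t')$ satisfy $S_\alpha\le S$ for all $t'\le t$.

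*Proof.* We have $\min\{s^2,\tau s\}\le\tau^{2-2\alpha}s^{2\alpha}$, so $w\le mT\tau^{2-2\alpha}e^{(1-\alpha)S}$. The choice
$$\tau^{-2}=e^S(40mT/\varepsilon^2)^{1/(1-\alpha)}\tag{14}$$
gives $w\le\varepsilon^2/40$, and Theorem 1 applies.

For a Hamiltonian, use $N=3\lceil7(1+\lambda t)^2/\varepsilon^2\rceil$ first-order Trotter steps, so $T=Nn_P$. At the end of each Trotter step let $\psi_k$ be the exact state. Within a step, obtain $\psi_k$ by applying the gates to the preceding exact state. Each step has error at most $(\lambda t/N)^2/2$, so $\zeta\le\varepsilon^2/40$. By Lemma 2 in Appendix B, the intermediate states have entropy at most $S+2\eta t/N\le S+1$. Use Eq. (14) with $S+1$ in place of $S$. ∎

Orders $\alpha<\frac12$, and bounds on the Schmidt rank $\chi$, are included because $S_\alpha$ is non-increasing in $\alpha$. For two devices the dependence on the rank is $\chi^3$. In comparison, a dp-VQD ansatz with $k$ wire cuts carries rank at most $\chi=2^k$ between its fragments. Its loss circuit has $2k$ cuts, so the overhead bound used in Ref. [9] is $16^{2k}=\chi^8$.

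The algorithm also helps when nothing is known about the state. Below, "poly" denotes a polynomial in $m$, $n_P$, $1+\lambda t$, $1/\varepsilon$ and $\log(1/p)$.

**Theorem 3.** For every such $H$, the value $\langle\psi(t)|O|\psi(t)\rangle$ can be estimated to within $\varepsilon$, with probability $1-p$, using

- (a) $e^{8\eta t}\,\mathrm{poly}$ runs, for any number of clusters;
- (b) $e^{8\eta t/3}\,\mathrm{poly}$ runs, for two clusters.

Each device needs $O(\eta t+\log\mathrm{poly})$ auxiliary qubits. Each run evolves under $H_j$ for total time at most $t$.

*Proof.* By Lemma 2 there is a constant $\alpha<1$ for which $S_\alpha(\psi(t'))\le\frac43\eta t'$. Part (a) is then Corollary 2 with $b\le2$.

For (b), run Algorithm 1 only up to time $2t/3$. Equation (14) gives $\tau^{-2}=e^{8\eta t/9}\,\mathrm{poly}$. This stage costs $\tau^{-6}\,\mathrm{poly}=e^{8\eta t/3}\,\mathrm{poly}$ runs. By Eq. (12), it produces an admissible network with $\|\phi-\psi(2t/3)\|\le0.42\varepsilon$.

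We treat the remaining $N/3$ Trotter steps as in Ref. [4]. Expanding each cut rotation as $\cos\vartheta-i\sin\vartheta\,P_\ell$ writes their product as
$$W=\sum_\mu\omega_\mu A_\mu\otimes B_\mu,\qquad\omega_\mu\ge0,\qquad\Gamma=\sum_\mu\omega_\mu\le e^{\eta t/3},$$
with unitary $A_\mu$ and $B_\mu$. Write $A_\mu^\dagger O_1A_\nu=C_1+iC_1'$ and $B_\mu^\dagger O_2B_\nu=C_2+iC_2'$, where all four parts are Hermitian contractions. Then
$$\langle\phi|W^\dagger OW|\phi\rangle=\sum_{\mu,\nu}\omega_\mu\omega_\nu\,\langle\phi|C_1\otimes C_2-C_1'\otimes C_2'|\phi\rangle .$$

Each of the four parts can be measured locally, with outcomes in $[-1,1]$, by a Hadamard test in which only Pauli insertions and phases are controlled. Sample $\mu$ and $\nu$ independently from $\omega/\Gamma$. Lemma 3 in Appendix C estimates both terms without bias and with bounded second moment, using $O(\tau^{-3})$ runs. Multiplying by $\Gamma^2$ gives an unbiased estimate of the sum with second moment $O(\Gamma^4)$.

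A median of means reaches accuracy $\varepsilon/10$ after $O(\Gamma^4\varepsilon^{-2}\log(2/p))$ repetitions. This stage costs $\Gamma^4\tau^{-3}\,\mathrm{poly}\le e^{8\eta t/3}\,\mathrm{poly}$ runs. The total error is at most $2(0.42\varepsilon+\varepsilon^2/120)+\varepsilon/10<\varepsilon$. ∎

Part (b) improves the exponent $4\eta t$ of Refs. [3, 4]. The improvement is asymptotic and concerns the number of runs. Each run contains $e^{O(\eta t)}\,\mathrm{poly}$ extra gates on the ports and auxiliary qubits, so we do not claim a lower worst-case gate count. Part (a) addresses the many-cluster question raised in Ref. [4]. Its exponent involves the coupling across one cut, and is independent of $m$ and $\varepsilon$.

We now apply these results to the two models of Ref. [9]. For the Heisenberg chain split in two, $\eta=3|J|$, and the worst-case overhead falls from $e^{12|J|t}$ to $e^{8|J|t}$. For the Hubbard chain split at its weak link, $\eta=1$, and it falls from $e^{4t}$ to $e^{8t/3}$. At strong disorder, entanglement in the Heisenberg chain is observed to grow logarithmically [18]. We do not prove this. Whenever $S_\alpha=O(\log t)$ holds for some $\alpha<1$, Corollary 2 makes both the number of runs and the total gate count polynomial in $t$. Only the cuts between devices need to obey this bound.

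Finally, the entanglement hypothesis cannot be relaxed to the von Neumann entropy.

**Theorem 4.** Let $m=2$, let each cluster's operations be known only to its own device, and allow arbitrary classical communication. Estimating $\langle O\rangle$ to within $1/4$, with probability $2/3$, requires

- (a) $\Omega(\chi^{2/3})$ communicated bits, for a family of circuits with Schmidt rank at most $\chi$ throughout and $T=2\log_2\chi$;
- (b) $2^{\Omega(\sqrt T)}$ communicated bits, for a family with von Neumann entropy at most $2\ln2$ throughout.

The proof is in Appendix D. A run yields at most one bit per qubit, so these bounds also limit the number of runs of any scheme that accesses the clusters only by running them. Part (a) shows that exponential dependence on $S$ is necessary. Part (b) shows that no polynomial bound of the form (13) holds for any $\alpha\ge1$. The same threshold is known for the approximability of states by MPS [19].

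## 5 Conclusions and outlook

A computation that stays weakly entangled between its clusters can be distributed with polynomial overhead, however many gates cross between them. This is a distributed counterpart of Vidal's theorem [15], in which each site is a quantum processor running an arbitrary circuit. It achieves the width reduction sought by dp-VQD with a proven error bound and without an ansatz or training.

Our polynomials have high degree. For two devices and $\alpha=\frac12$, Eq. (13) is $\tilde O(e^{3S}T^9/\varepsilon^{16})$, and the degree in Theorem 3 is larger still. The guarantee also tolerates only inverse-polynomial noise per run. Whether larger thresholds and fewer shots suffice in practice remains to be tested. Other open questions are the optimal power of $\chi$, which lies between $2/3$ and $3$, and the optimal exponent in Theorem 3.

## A Circuit implementation and tomography

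Each bond is stored in $\lceil2\log_2(1/\tau)\rceil$ qubits. The bonds and port together have dimension $D=O(\tau^{-2b})$. Extend $cF_j$ by zero to this space, and dilate it to a unitary using one flag qubit. This unitary needs $O(D^2)$ one- and two-qubit gates.

After each dilation, increment a counter of $\lceil\log_2(T+1)\rceil$ qubits, controlled on the flag. This is the compression gadget of Ref. [20]. The counter cannot wrap around, so the component of the state with counter zero is exactly $X_j$. Runs with a nonzero counter receive weight zero and are included in our count.

For tomography, measure the $D$-dimensional register in a random Clifford basis, obtaining a vector $u$. Let $y$ be the indicator that the counter is zero. When estimating $M_j$, measure only the bonds in this way, and multiply $y$ by the outcome of $O_j$.

By the 2-design property, $Z=y\,((D+1)|u\rangle\langle u|-I)$ is an unbiased estimate of $\sigma_j$ or $M_j$ [21]. If $\rho$ is the unconditioned state of the register, then $\mathbb E|u\rangle\langle u|=(\rho+I)/(D+1)$. Hence
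$$\|Z\|\le D,\qquad\mathbb EZ^2\le(D^2-1)\,\mathbb E|u\rangle\langle u|+I\le2D\,I .$$
By the matrix Bernstein inequality [22], the mean of $n$ samples deviates by more than $\delta$ with probability at most
$$2D\exp\!\Big(-\frac{n\delta^2/2}{2D+(D+1)\delta/3}\Big).$$
Restricting the estimate to the occupied bond dimensions does not increase its error.

## B Entanglement growth

The following argument adapts that of Childs et al. [23] for the von Neumann entropy. Rényi rate bounds for general interactions appear in Ref. [24].

**Lemma 2.** Let $\alpha\in[\frac12,1)$, $\beta=(1-\alpha)/\alpha$ and
$$\kappa_\alpha=\sup_{v\ge0}\frac{\sinh\beta v}{\beta\cosh v}.$$
If the Pauli strings crossing a cut have total strength $\eta$, then evolution for time $t$ changes $S_\alpha$ by at most $2\kappa_\alpha\eta t$. Moreover $\kappa_\alpha\le1$, and $\kappa_\alpha\le\frac23$ for some $\alpha<1$.

*Proof.* Take $\alpha>\frac12$; the endpoint follows by continuity. The function $f=\sum_as_a^{2\alpha}$ is a power of a Schatten norm of order above one, so it is differentiable. For $\psi=\sum_as_a\,u_a\otimes u'_a$ with $s_a>0$,
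$$\dot f=2\alpha\operatorname{Re}\sum_as_a^{2\alpha-1}\langle u_a\otimes u'_a|\dot\psi\rangle .$$
Terms of $H$ on one side of the cut contribute zero. A crossing term $hP\otimes Q$ contributes
$$\alpha h\sum_{a,a'}\big(s_a^{2\alpha-1}s_{a'}-s_{a'}^{2\alpha-1}s_a\big)\operatorname{Im}(P_{aa'}Q_{aa'}),$$
where matrix elements are taken in the Schmidt bases, and we used the antisymmetry of the imaginary part.

With $v=\alpha|\ln(s_a/s_{a'})|$, the bracket has absolute value $(s_a^{2\alpha}+s_{a'}^{2\alpha})\sinh(\beta v)/\cosh v$. Cauchy–Schwarz gives $\sum_{a'}|P_{aa'}Q_{aa'}|\le1$. The contribution is thus at most $2\alpha\beta\kappa_\alpha|h|f$ in absolute value. Since $\alpha\beta=1-\alpha$, we get $|\dot S_\alpha|\le2\kappa_\alpha\eta$.

By convexity, $\sinh(\beta v)/\beta$ is non-decreasing in $\beta$, so $\kappa_\alpha\le1$. As $\beta\to0$, the ratio defining $\kappa_\alpha$ converges to $v/\cosh v$ uniformly on compact sets. For $\beta\le\frac12$ it is bounded by $2\sinh(v/2)/\cosh v$, which vanishes at infinity. Therefore $\kappa_\alpha\to\max_vv/\cosh v=0.6627\ldots<\frac23$. ∎

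## C Two-device readout

We use the randomized overlap estimator of Refs. [25, 26], preceded by a filter on the bond.

**Lemma 3.** Let $\phi$ be represented by an admissible network with $m=2$. Let $C_1,C_2$ be Hermitian contractions measured locally with outcomes in $[-1,1]$. Then $2\lceil\tau^{-3}\rceil$ runs give an unbiased estimate of $\langle\phi|C_1\otimes C_2|\phi\rangle$ with second moment at most $100$.

*Proof.* Write $r=r_1$ and $\Lambda=\Lambda_1$. Both devices apply the contraction $(\tau K_1)^{1/2}$ to their bond. Let $\rho_i$ be the resulting subnormalized bond state, and let $N_i$ be the same partial trace with $C_i$ inserted. Equation (2) gives
$$\langle\phi|C_1\otimes C_2|\phi\rangle=\tau^{-2}\operatorname{Tr}(N_1N_2^{\mathsf T}).$$
By Eq. (3), the unfiltered bond states are at most $\Lambda^2$, so $\rho_i\le\tau\Lambda$. Also $-\rho_i\le N_i\le\rho_i$, which implies $\operatorname{Tr}[(\rho_i-N_i)(\rho_i+N_i)]\ge0$. Hence
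$$\operatorname{Tr}N_i^2\le\operatorname{Tr}\rho_i^2\le\tau^2,\qquad|\operatorname{Tr}N_i|\le\operatorname{Tr}\rho_i\le\tau\sqrt r .$$

Draw one Haar-random basis $(u_a)$ of $\mathbb C^r$. Device 1 measures its bond in this basis, and device 2 in the complex conjugate basis. Each does so in $n=\lceil\tau^{-3}\rceil\ge r/\tau$ runs. They record $(a_k,y_k)$ and $(a'_l,y'_l)$, where $y,y'$ are the outcomes for $C_1,C_2$, set to zero if the counter is nonzero. Define
$$Z=\frac1{n^2}\sum_{k,l}y_ky'_l\Big(\delta_{a_ka'_l}-\frac1r\Big),\qquad\xi=\frac{(r+1)Z}{\tau^2}+\frac{\bar y\,\bar y'}{r\tau^2},$$
where bars denote sample means.

Let $p_a$ and $q_a$ be the diagonal entries, in the basis $(u_a)$, of the traceless parts of $N_1$ and $N_2^{\mathsf T}$. Let $P_a$ and $Q_a$ be those of $\rho_1$ and $\rho_2^{\mathsf T}$. Given the basis, $Z$ has mean $\sum_ap_aq_a$, and $\bar y\bar y'$ has mean $\operatorname{Tr}N_1\operatorname{Tr}N_2$. The Haar identity
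$$\mathbb E\langle u|A|u\rangle\langle u|B|u\rangle=\frac{\operatorname{Tr}A\operatorname{Tr}B+\operatorname{Tr}AB}{r(r+1)}$$
shows that $\xi$ is unbiased. It also gives $\mathbb EP_a^2,\ \mathbb EQ_a^2\le\tau^2/r$. For traceless Hermitian $A$,
$$\mathbb E\langle u|A|u\rangle^4=\frac{3(\operatorname{Tr}A^2)^2+6\operatorname{Tr}A^4}{r(r+1)(r+2)(r+3)},$$
so $\mathbb Ep_a^4,\ \mathbb Eq_a^4\le9\tau^4/r^4$.

Grouping the terms of $Z^2$ by which run indices coincide gives
$$\mathbb E[Z^2\mid u]\le\Big(\sum_ap_aq_a\Big)^2+\frac1n\sum_a(P_aq_a^2+Q_ap_a^2)+\frac1{n^2}\sum_{a,a'}P_aQ_{a'}\Big(\delta_{aa'}-\frac1r\Big)^2 .$$
Average over the basis and apply Cauchy–Schwarz to each term, using $\sum_{a,a'}(\delta_{aa'}-1/r)^2=r-1$:
$$\mathbb EZ^2\le\frac{9\tau^4}{r^2}+\frac{6\tau^3}{nr^{3/2}}+\frac{\tau^2}{n^2}\le\frac{16\tau^4}{r^2}.$$
The first term of $\xi$ therefore has root mean square at most $8$.

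Given the basis, $\bar y$ and $\bar y'$ are independent. Each has second moment at most $r\tau^2+\tau\sqrt r/n\le2r\tau^2$. The second term of $\xi$ therefore has root mean square at most $2$, and $\mathbb E\xi^2\le100$. ∎

## D Proof of the lower bounds

In the Vector in Subspace problem, one party holds a unit vector $u\in\mathbb R^d$. The other holds a subspace $E$ of dimension $\lfloor d/2\rfloor$. They are promised that $u\in E$ or $u\in E^\perp$. Klartag and Regev [27] proved that deciding which, with error at most $1/3$, takes $\Omega(d^{1/3})$ bits of randomized classical communication. Let $d=2^q$ with $q$ even.

(a) Device 1 prepares $u$ and moves it to device 2 with $q$ SWAP gates. Device 2 measures the projector onto $E^\perp$, whose expectation value is $0$ or $1$. After $k$ swaps the Schmidt rank is at most $2^{\min(k,q-k)}\le\chi:=2^{q/2}$. The bound follows because $d^{1/3}=\chi^{2/3}$.

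(b) We dilute this protocol, in the spirit of Ref. [28]. Let $n=q+2$. Device 2 has $n$ qubits, initially zero. Repeat the following $n$ times.

1. Device 1 prepares a fresh $n$-qubit register, consisting of a flag, a vector and an answer bit, in the state
$$\sqrt{1-1/n}\,|0,0,0\rangle+\sqrt{1/n}\,|1,u,0\rangle .$$
2. It swaps this register with that of device 2, one qubit at a time.
3. Device 2 coherently flips the answer bit if the flag is $1$ and the vector lies in $E^\perp$.
4. The registers are swapped back.

The circuit has $T=2n^2$ cut gates. At every step, the register of device 2 is all zeros with probability at least $1-1/n$. Its von Neumann entropy is at most the Shannon entropy of its diagonal, which is at most $\ln2+\frac1n\ln2^n=2\ln2$.

Let $O$ be the projector, on device 1, onto the event that some answer bit is $1$. Its expectation value is $0$ if $u\in E$, and $1-(1-1/n)^n>0.63$ if $u\in E^\perp$. An estimate within $1/4$ decides the problem. It therefore requires $\Omega(2^{q/3})=2^{\Omega(\sqrt T)}$ bits. ∎
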